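\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\T}{{\mathbf T}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\pf}{\smallskip\noindent P r o o f.\ \ }
\newcommand{\eop}{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\head}[1]{\bigskip\centerline{\bf #1}\bigskip}
\begin{document}

\title{A short proof of Kudryavtsev's theorem on the inverse problem
for doubly infinite Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kudryavtsev showed that a bounded Jacobi matrix with an isolated band of
absolutely continuous spectrum of multiplicity 2 can be recovered, under
certain conditions on its Weyl functions, from reduced spectral data by
a uniquely solvable singular integral equation. We give a short
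self-contained proof with the same hypotheses, data and equation. It rests
on one identity: the product of the normalized Weyl solutions at $z$ and
$z^{-1}$ is, up to a sign and a constant, the Cauchy transform of a spectral
measure.
\end{abstract}

\head{Introduction}

{\bf 1.} Let $J$ be a bounded operator in $\ell^2({\bf Z})$ of the form
$$(Jy)_k=b_{k-1}y_{k-1}+a_ky_k+b_ky_{k+1},$$
with real $a_k$, real $b_k\ne0$, and $b:=b_{-1}>0$. If the coefficients
have no limits, classical scattering data are not available.
Kudryavtsev [1] built a substitute from the Weyl functions and used it in
[3] to integrate the Toda lattice.

Denote by $J_{\ge k}$, $J_{\le k}$ the half-line parts of $J$ and by
$\delta_k$ the standard basis. The Weyl functions are
$m^R=((J_{\ge0}-\lambda)^{-1}\delta_0,\delta_0)$ and
$m^L=((J_{\le-1}-\lambda)^{-1}\delta_{-1},\delta_{-1})$. Put
$$m_+=b\,m^R,\qquad m_-=-1/(b\,m^L),\qquad M=m_++m_- .$$
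These are Herglotz functions: they map the upper half-plane into itself.
Let $P_k(\lambda)$, $Q_k(\lambda)$ be the polynomial solutions of
$Jy=\lambda y$ with $P_0=Q_{-1}=1$, $P_{-1}=Q_0=0$. For $\lambda=z+z^{-1}$ set
$$n(z)=\begin{cases}-m_+(\lambda),&|z|<1,\\ m_-(\lambda),&|z|>1,\end{cases}
\qquad \psi_k(z)=n(z)P_k(\lambda)+Q_k(\lambda).$$
The solution $\psi$ is square-summable at $+\infty$ if $|z|<1$, and at
$-\infty$ if $|z|>1$.

The reduced spectral data, defined in Section 3, amount to a measure
$\sigma$ and two functions $r,\kappa$ on a compact subset $\Sigma$ of the
union of the real line and the unit circle $\T$. With them one writes
\begin{gather}
\beta^{2k+2}u_k(\beta)-\kappa(\beta)u_k(\beta^{-1})
+{\rm v.p.}\!\int_\Sigma\frac{r(\alpha)u_k(\alpha)}{1-(\alpha\beta)^{-1}}
\,d\sigma(\alpha)=-1,\quad\beta\in\Sigma,\tag{0.1}\\
g_k(z)=1+\int_\Sigma\frac{r(\alpha)u_k(\alpha)}{1-z/\alpha}\,d\sigma(\alpha),
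\tag{0.2}\\
b_{k-1}^2=\frac{g_k(0)}{g_{k-1}(0)},\qquad
a_k=\lim_{z\to\infty}\frac{z\,(g_k(z)-g_{k+1}(z))}{g_k(z)}.\tag{0.3}
\end{gather}
These are formulas (3.46), (3.47) and (0.29) of [1].

{\it We give a new proof of the main theorem of\/ {\rm[1]}: under conditions
A)--E) below, equation (0.1) has exactly one solution in $L^2(\sigma)$ for
every $k$, and (0.2), (0.3) recover $J$.}

\medskip

{\bf 2. Notation.} Throughout,
$$\lambda=z+z^{-1},\qquad w=z-z^{-1},\qquad s=\sgn(|z|-1),\qquad
\tilde f(z)=f(z^{-1}).$$
Thus $n-\tilde n=sM$. We write $f^\pm$ for the limits from above and below on
$\R$, and from inside and outside on $\T$, and put
$\langle f\rangle=(f^++f^-)/2$. Functions of a real variable $\tau$ are
regarded as functions of $\beta\in\R\cup\T$ through $\tau=\beta+\beta^{-1}$.
Relations between boundary values hold almost everywhere.
The Cauchy transform of a measure is
$$\Cc\nu(z)=\int\frac{d\nu(\alpha)}{1-z/\alpha}.$$
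We write $f\asymp g$ if $f/g$ lies between two positive constants. We write
$f\equiv g$ near a compact set if $f-g$ extends holomorphically to a
neighborhood of that set.

\medskip

{\bf 3.} The function $n$, the factor $R$ of Section 2, the data and the
equation all come from [1], which adapts a method of Boutet de Monvel and
Marchenko [4]. The only earlier proof of the theorem known to us is the one
in [1], which relies on [2] for the factorization. For reflectionless
matrices, where $n$ has no jump on $\T$, Hur, McBride and Remling [5] gave a
direct treatment of Marchenko's parametrization. Zhang, Kotani and Xu [6]
recover any bounded Jacobi matrix from its Weyl functions by Toeplitz
operators on a contour around the spectrum; their data and equation are
different.

The Wronskian calculations below, and the link between normalized solutions
and the spectral measure, are familiar from scattering theory [7], [8].
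Lemma 1.1 is attributed in [1] to L.~K.~Maslov, and Lemma 1.3 is Lemma 1.2 of
[1]; we give short proofs of both. In Section 4 we complete the same square
as [1] does, in operator form.

\medskip

{\bf 4.} Most of [1] is spent on the Cauchy integral of $g_k$. It is
evaluated separately on four parts of the spectrum. This needs Hardy-class
estimates drawn from the arguments of $R$ and $nR$, and a study of power
singularities at $z=\pm1$. We replace that analysis by the identity
\begin{equation}
e_j\tilde e_j=s\,(b-\Cc\omega_j),\qquad j=-1,0,\tag{0.4}
\end{equation}
where $e_k=R\psi_k$ and $\omega_j$ is a spectral measure of $J$ carried over
to the $z$-plane. Near the simple spectrum one factor on the left is
holomorphic and nonzero, so (0.4) displays the singular part of the other.
Near the double spectrum the two factors have comparable moduli, so $e_j$
grows at most like the square root of a Cauchy transform. Kolmogorov's
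inequality then lets us pass to the boundary, the points $\pm1$ included.
The jump relations are linear algebra in two dimensions.

\medskip

{\bf 5.} Let $\eta^R,\eta^L,\eta\in[0,\pi]$ be the arguments of $m_+,m_-,M$ at
$\tau+i0$. Let $\Lambda^R,\Lambda^L$ be the supports of the representing
measures of $m_+,m_-$. Denote by $\Lambda_1$ their symmetric difference and by
$\Lambda_s$ the set of common poles of $m_\pm$. Put
$\Lambda_a=(\Lambda^R\cap\Lambda^L)\setminus\Lambda_s$ and
$\Lambda_a'=\Lambda_a\setminus[-2,2]$. The hypotheses of [1] are the
following, with some $\varepsilon>0$.

A) {\it $\Lambda_1,\Lambda_s,\Lambda_a$ lie at positive distances from each
other, $\Lambda_s$ is finite, and $[-2,2]\subset\Lambda_a$.}

B) {\it $\varepsilon<\eta^R,\eta^L<\pi-\varepsilon$ almost everywhere on
$\Lambda_a$.}

C) {\it $\eta^R-\eta^L$ is H\"older continuous near $\Lambda_a$.}

D) {\it $\Lambda_a'$ is covered by disjoint open intervals $I_l$, on each of
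which $\eta^R$ and $\eta^L$ have essential oscillation less than $\pi$.}

E) {\it $\eta^R=\eta^L=0$ on $(2,2+\varepsilon)$ and $\eta^R=\eta^L=\pi$ on
$(-2-\varepsilon,-2)$. Both functions are H\"older continuous on $[-2,2]$.}

The last sentence of E) will not be used.

\head{1. The Weyl solutions and auxiliary facts}

We use three classical results (see [8, Appendix B] and [9, Chapter III]).

(a) A Herglotz function $f$ has finite nonzero nontangential limits almost
everywhere, and with some $C>0$
$$f(\lambda)=C\exp\Bigl\{\frac1\pi\int\Bigl(\frac1{\tau-\lambda}
-\frac\tau{1+\tau^2}\Bigr)\arg f(\tau+i0)\,d\tau\Bigr\}.$$
In particular, $f$ is holomorphic and real on an open interval where its
argument is a.e.\ $0$ or a.e.\ $\pi$.

(b) (Kolmogorov, Smirnov.) For a finite measure $\nu$ on $\T$, the means of
$|\Cc\nu|^{3/4}$ over the circles $|z|=\varrho\ne1$ are bounded. For a finite
measure on a compact subset of $\R\setminus\{0\}$ and a bounded interval $I$,
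the integrals $\int_I|\Cc\nu(x+iy)|^{3/4}dx$, $y\ne0$, are bounded.

(c) (Plemelj, Privalov, M.~Riesz.) The Cauchy integral of a function
$\phi\in L^2$ on the line or the circle has nontangential limits from both
sides almost everywhere, and their half-sum is the principal value. The
supremum of the truncated integrals has $L^2$-norm at most $C\|\phi\|$.

By A), E) and (a), the sets $\Lambda_1$, $\Lambda_s$, $\Lambda_a'$, $[-2,2]$
are compact and disjoint.

\medskip

{\bf Lemma 1.1.} {\it Define $h_k$ by $h_{-1}=1$, $h_k=b_{k-1}h_{k-1}$. The
functions $f_k=h_kz^{-k-1}\psi_k$ are holomorphic at $0$ and $\infty$, and}
$$f_k(0)=h_k^2,\qquad f_k(\infty)=1,\qquad
f_{k+1}/f_k=1-a_kz^{-1}+O(z^{-2}),\quad z\to\infty.$$

\pf Restricting $J\psi=\lambda\psi$ to a half-line on which $\psi$ is
square-summable, we get
\begin{align*}
\psi_k&=-b_{k-1}\psi_{k-1}\,((J_{\ge k}-\lambda)^{-1}\delta_k,\delta_k)
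&&\text{near }z=0,\\
\psi_k&=-b_k\psi_{k+1}\,((J_{\le k}-\lambda)^{-1}\delta_k,\delta_k)
&&\text{near }z=\infty.
\end{align*}
By the Neumann series both matrix elements are
$-\lambda^{-1}-a_k\lambda^{-2}+O(\lambda^{-3})$. This gives
$f_k/f_{k-1}=b_{k-1}^2+O(z)$ at $0$, and the stated expansion at $\infty$.
It remains to note that $f_{-1}=1$. \eop

Let $G_j=((J-\lambda)^{-1}\delta_j,\delta_j)$. The Schur complement formula
gives $1/G_{-1}=1/m^L-b^2m^R$ and $1/G_0=1/m^R-b^2m^L$, that is,
\begin{equation}
bG_{-1}=-1/M,\qquad bG_0=m_+m_-/M.\tag{1.1}
\end{equation}
On $\Lambda_a$ put $\mu(\tau)=(\Im m_+(\tau+i0)/\Im m_-(\tau+i0))^{1/2}$.

\medskip

{\bf Lemma 1.2.} {\it In a complex neighborhood of $\Lambda_a$ we have
$|m_+|\asymp|m_-|$. On $\Lambda_a$ we have $\mu\asymp1$ and
$\varepsilon<\eta<\pi-\varepsilon$. The functions $G_{-1}(\tau+i0)$ and
$G_0(\tau+i0)$ belong to $L^1(\Lambda_a)$.}

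\pf By (a), $\ln(m_+/m_-)$ is, up to a constant, a Cauchy integral with
density $\eta^R-\eta^L$. Subtracting the value of the density at
$\Re\lambda$ and using C), we see that it is bounded near $\Lambda_a$. Then
$\mu^2=|m_+/m_-|\sin\eta^R/\sin\eta^L\asymp1$ by B).

The sector $\varepsilon<\arg\zeta<\pi-\varepsilon$ is preserved by addition
and by $\zeta\mapsto-1/\zeta$. It contains the boundary values of $m_\pm$ on
$\Lambda_a$, hence those of $M$, $bG_{-1}=-1/M$ and
$bG_0=-1/(-m_+^{-1}-m_-^{-1})$. Therefore
$\int_{\Lambda_a}|G_j|\le\int\Im G_j/\sin\varepsilon\le\pi/\sin\varepsilon$.
\eop

The components $(\alpha_j,\beta_j)$ of
$\R\setminus(\Lambda_1\cup\Lambda_s\cup[-2,2])$ will be called {\it gaps}.
We number them so that $\alpha_0=-\infty$.

\medskip

{\bf Lemma 1.3.} {\it For each gap there is a point
$\varphi_j\in[\alpha_j,\beta_j]\setminus\Lambda_a'$ such that $M<0$ on
$(\alpha_j,\varphi_j)\setminus\Lambda_a'$ and $M>0$ on
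$(\varphi_j,\beta_j)\setminus\Lambda_a'$.}

\pf Shrinking and subdividing the cover in D), we may assume that each $I_l$
lies in a gap, meets $\Lambda_a'$, and lies in the neighborhood from C).
By B), the continuous function $\eta^R-\eta^L$ takes on $I_l$ only values in
$[2\varepsilon-\pi,\pi-2\varepsilon]\cup\{\pm\pi\}$. If it took the value
$\pm\pi$, it would do so throughout $I_l$, and $m_+$ would be holomorphic on
$I_l$ by (a), which is false. So $\eta^R=\eta^L$ on $I_l\setminus\Lambda_a'$,
and by D) the common value, $0$ or $\pi$, is constant there.

Hence $\sgn M$ extends to the whole gap as a function that is constant on each
$I_l$. Off $\Lambda_a'$ the function $M$ is holomorphic and locally strictly
increasing. So the extended sign is locally nondecreasing, hence nondecreasing
on the gap, and it vanishes at most once. \eop

The points $\varphi_j$ are finite, since $M\sim\lambda/b$ at infinity. They
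avoid $\Lambda_s$, since $M(\tau\mp0)=\pm\infty$ at a pole. By E), the gaps
adjacent to $\pm2$ have $\varphi_j=\pm2$. Every other $\varphi_j$ lies in
$\Lambda_1$ or in the set $Z$ of zeros of $M$ outside $\Lambda^R\cup\Lambda^L$.
Each gap contains at most one point of $Z$, so $\Lambda_1\cup Z$ is compact.

\head{2. The factor $R(z)$}

{\bf 1.} Let $H$ be the union of the compact set $\Lambda_1\cap\Lambda^R$ and
of the gaps having both ends in it. This compact set is at a positive distance
from all other ends of gaps. Hence $H$ is a finite union of segments and
points, and only finitely many gaps have exactly one end in $H$.

For real $|\tau|\ge2$ let $\tau^*$ be a root of $z+z^{-1}=\tau$: the smaller
one in modulus if $\tau\in H$, and the larger one otherwise. The map
$\tau\mapsto\tau^*$ is continuous on $\Lambda_1\cup Z$. Put
$$\Omega_1=(\Lambda_1\cup Z)^*,\qquad
\Omega_s=\{z:|z|<1,\ \lambda\in\Lambda_s\},\qquad
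\Omega_a=\{z:\lambda\in\Lambda_a'\},$$
$$\Omega_0=\Omega_1\cup\Omega_s\cup\Omega_a,\qquad\Sigma=\Omega_0\cup\T.$$
The six sets $\Omega_1$, $\Omega_1^{-1}$, $\Omega_s$, $\Omega_s^{-1}$,
$\Omega_a$, $\T$ are compact and disjoint. In ${\bf C}\setminus\Sigma$ the only
singularities of $n$ are simple poles at the points of $\Omega_s^{-1}$.

On $\Lambda_a$ let $\gamma=(\eta-\eta_0)/2$. Here $\eta_0=\pi/2$ on $[-2,2]$,
$\eta_0=\pi$ on each $(\alpha_j,\varphi_j)$, and $\eta_0=0$ on each
$(\varphi_j,\beta_j)$. By Lemma 1.2,
$\varepsilon/2<|\gamma|<(\pi-\varepsilon)/2$ on $\Lambda_a'$. Define
\begin{align*}
U(z)&=\frac{z+1}{z-\varphi_0^*}\prod_{j\ne0}\frac{z-\alpha_j^*}{z-\varphi_j^*}
\ \exp\Bigl\{-\frac1\pi\int_{\Lambda_1}\frac{\eta(\tau)}{\tau^*-z}\,
\frac{d\tau^*}{d\tau}\,d\tau\Bigr\},\\
V(\lambda)&=\exp\Bigl\{-\frac1\pi\int_{\Lambda_a}
\frac{\gamma(\tau)\,d\tau}{\tau-\lambda}\Bigr\},\\
F(z)&=\exp\Bigl\{-\frac1{4\pi}\int_{-\pi}^{\pi}
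\frac{e^{i\theta}+z}{e^{i\theta}-z}\ln\mu(2\cos\theta)\,d\theta\Bigr\},\\
R(z)&=C\,U(z)V(\lambda)F(z),\qquad C>0.
\end{align*}
The product converges, because all but finitely many of the numbers
$|\alpha_j^*-\varphi_j^*|$ are lengths of disjoint intervals in a bounded set.

This is the function $R$ of [1, (2.26)--(2.34)]. Up to positive constants,
$U=R_0R_1$, $V=R_2R_3$ and $F=R_\mu$. To see this for $V$, combine the points
$\alpha$ and $\alpha^{-1}$ in the integrals defining $R_2$ and $R_3$.

\medskip

{\bf 2. Theorem 1 (factorization).} {\it The function $R$ is holomorphic on
the Riemann sphere outside $\Omega_1\cup\Omega_a\cup\T$, and
$R(\bar z)=\overline{R(z)}$. Its only zeros there are simple zeros at the
points of $\Omega_s^{-1}$. For a suitable $C$,
\begin{equation}
R\tilde R\,(n-\tilde n)=w.\tag{2.1}
\end{equation}
Moreover, $|R|\asymp|\tilde R|$ near $\Omega_a\cup\T$, \ $|R^-|=\mu|R^+|$ on
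$\T$, and $R^+e^{is\gamma}$ is real on $\Omega_a$.}

\pf The factors $z\pm1$ in $U$ cancel. All other $\varphi_j^*$ lie in
$\Omega_1$. All other $\alpha_j^*$ lie in $\Omega_1\cup\Omega_s^{-1}$, and each
point of $\Omega_s^{-1}$ occurs among them once. This proves the first two
sentences.

The function $\ln|F|$ is the Poisson integral of $-\frac12\ln\mu$ inside $\T$
and of $\frac12\ln\mu$ outside. So $|F|\asymp1$ and $|F^\pm|=\mu^{\mp1/2}$.
The factor $V$ is the same at $z$ and $z^{-1}$, and
$V(\tau\pm i0)=|V|e^{\mp i\gamma}$. The factor $U$ is holomorphic and nonzero
near $\Omega_a\cup\T$. This proves the last sentence, since $z=\beta+i0$
corresponds to $\lambda=\tau+is0$.

For (2.1), note that $F\tilde F=1$, because $\mu(2\cos\theta)$ is even in
$\theta$. The identity $(\tau^*-z)(\tau^*-z^{-1})=\tau^*(\tau-\lambda)$ and its
logarithmic derivative in $\tau$ give
$$U\tilde U=c\,\frac{\lambda+2}{\lambda-\varphi_0}
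\prod_{j\ne0}\frac{\lambda-\alpha_j}{\lambda-\varphi_j}\
\exp\Bigl\{-\frac1\pi\int_{\Lambda_1}\frac{\eta\,d\tau}{\tau-\lambda}\Bigr\},
\qquad c>0.$$
By Lemma 1.3, with $\chi$ denoting indicators,
$$\eta=\pi\sum_j\chi_{(\alpha_j,\varphi_j)}+\eta\chi_{\Lambda_1}
+2\gamma\chi_{\Lambda_a}+\frac\pi2\chi_{[-2,2]}.$$
Insert this in the representation (a) of $M$. The last term contributes
$((\lambda-2)/(\lambda+2))^{1/2}=sw/(\lambda+2)$. We obtain
$M\,U\tilde U\,V^2=c'sw$ with $c'>0$, which is (2.1). \eop

\head{3. Derivation of the integral equation}

{\bf Two identities.} Put
\begin{equation}
e_k=R\psi_k,\qquad g_k=\frac{R}{R(\infty)}f_k=\frac{h_k}{R(\infty)}z^{-k-1}e_k.
\tag{3.1}
\end{equation}
The zeros of $R$ cancel the poles of $n$ on $\Omega_s^{-1}$. So $g_k$ is
holomorphic on the sphere outside $\Sigma$. By Lemma 1.1, $g_k(\infty)=1$
and (0.3) holds. From (2.1) we get the Wronskian identities
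\begin{equation}
e_k\tilde e_{-1}-e_{-1}\tilde e_k=wP_k,\qquad
e_k\tilde e_0-e_0\tilde e_k=-wQ_k.\tag{3.2}
\end{equation}

For $j=-1,0$ write $G_j=\int(\tau-\lambda)^{-1}d\nu_j(\tau)$. Let $\omega_j$ be
the measure that places the mass $b\,d\nu_j(\tau)$ at each of the two roots
$\alpha^{\pm1}$ of $\alpha+\alpha^{-1}=\tau$. By (1.1) it is carried by
$\Sigma\cup\Sigma^{-1}$. Since
$$\frac w{\tau-\lambda}=\frac1{1-z/\alpha}+\frac1{1-z\alpha}-1,$$
we have $bwG_j=\Cc\omega_j-b$. Also $R\tilde R=sw/M$ and $n\tilde n=-m_+m_-$.
Hence (1.1) gives the identity announced in (0.4):
\begin{equation}
e_j\tilde e_j=-s\,bwG_j=s\,(b-\Cc\omega_j),\qquad j=-1,0.\tag{3.3}
\end{equation}

\medskip

{\bf The data.} Near $\Omega_1\cup\Omega_s$ all $\tilde e_k$ are holomorphic.
By Theorem 1, $\tilde e_{-1}=\tilde R$ is real and nonzero on $\Omega_1$, and
$\tilde e_0=\tilde R\tilde n$ is real and nonzero on $\Omega_s$. We set
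\begin{equation}
d\sigma=\tilde e_{-1}^{\,-2}\,d\omega_{-1}\ \text{ on }\Omega_1,\qquad
d\sigma=\tilde e_0^{\,-2}\,d\omega_0\ \text{ on }\Omega_s.\tag{3.4}
\end{equation}
On $\Omega_a$ we set
\begin{gather}
p=(\mu+\mu^{-1})\tan|\gamma|,\qquad q=|\tilde R/R|\,\mu^{s},\qquad
m=s\,(\mu-\mu^{-1})\sgn\gamma,\notag\\
d\sigma=\frac{p\,d\beta}{2\pi|\beta|q},\qquad
\kappa=\frac{m}{2\tilde q}\,\sgn\beta,\tag{3.5}
\end{gather}
and we let $\kappa=0$ elsewhere. On $\T$, with $m_\pm$ and $M$ taken at
$\tau+i0$, we set
\begin{equation}
t=\frac{2\sqrt{\Im m_+\Im m_-}}{|M|}=\frac{2\sin\eta}{\mu+\mu^{-1}},\qquad
\hat r=\frac{R^+R^-(n^+-n^-)}{(1+t)\,w},\qquad
d\sigma=\frac{d\theta}\pi.\tag{3.6}
\end{equation}
Finally, $r=s$ on $\Omega_0$ and $r=\hat r$ on $\T$. By Lemma 1.2 and
Theorem 1, $p\asymp q\asymp1$, $t\asymp1$, and $\kappa$ is bounded.

The triple $\{\hat r,\ m/\tilde q,\ \sigma|_\R\}$ is the {\it reduced spectral
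data}. It determines $\sigma$, $r$ and $\kappa$.

\medskip

{\bf Remark.} These are the data of [1]. Formulas (3.5) and (3.6) are written
as there. To compare (3.4), let $\rho_1$ be the measure obtained on $\Omega_1$
by Stieltjes inversion of $-1/(n-\tilde n)=s(\Cc\omega_{-1}-b)/w$. Let
$\rho_R,\rho_L$ be the masses of $m_+,m_-$ at a common pole. There
$\omega_0\{\beta\}=\rho_R\rho_L/(\rho_R+\rho_L)$ and
$\tilde e_0=-w\rho_L/(R(\rho_R+\rho_L))$. So (3.4) reads
$$d\sigma=\frac{|1-\beta^{-2}|}{R(\beta^{-1})^2}\,d\rho_1\ \text{ on }\Omega_1,
\qquad
\sigma\{\beta\}=\frac{R(\beta)^2}{w^2}\,\frac{\rho_R(\rho_R+\rho_L)}{\rho_L}
\ \text{ on }\Omega_s.$$
This is [1, (3.43)]. We have corrected three misprints of [1].
\begin{itemize}
\item The first term of its (3.43) needs $R(\beta^{-1})$ for $R(\beta)$, as in
its Lemma 3.1.
\item The masses in its (3.7) are used as residues in $z$, so they must be
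divided by $|d\lambda/dz|=|1-\beta^{-2}|$.
\item Its $\hat r$ is the coefficient in the jump relation [1, (3.31)]. The
printed expression has the wrong sign, and $R^+(\xi^{-1})$ for $R^-(\xi)$.
\end{itemize}
These corrections are forced. Off $\Omega_a$, (0.1) and (0.2) express $u_k$
through the function $g_k$ of (3.1), and then (0.2) determines $\sigma$ and
$\hat r$ there.

\medskip

{\bf The singular parts of $g_k$.} Define
\begin{equation}
u_k(\beta)=\begin{cases}
-\beta^{-2k-2}\langle g_k\rangle(\beta^{-1}),&\beta\in\Sigma\setminus\Omega_a,\\
(2q/p)\,\sgn w\,\Im g_k^+(\beta),&\beta\in\Omega_a.\end{cases}\tag{3.7}
\end{equation}

{\bf Lemma 3.1.} {\it Near $\Omega_1\cup\Omega_s$ we have
$g_k\equiv\Cc[ru_k\sigma|_{\Omega_1\cup\Omega_s}]$.}

\pf Take $j=-1$ near $\Omega_1$ and $j=0$ near $\Omega_s$. By (3.2),
$e_k\equiv\tilde e_k\tilde e_j^{\,-2}\cdot e_j\tilde e_j$. So by (3.3)
$$g_k\equiv\phi\,\Cc\omega_j,\qquad
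\phi=-s\,z^{-2k-2}\,\tilde g_k\,\tilde e_j^{\,-2}.$$
The function $\phi$ is holomorphic near the set in question. It may be moved
under the integral sign, because $(\phi(z)-\phi(\alpha))/(1-z/\alpha)$ is
holomorphic. On that set $\phi\,d\omega_j=ru_k\,d\sigma$. \eop

{\bf Lemma 3.2.} {\it The boundary values $g_k^\pm$ are square-integrable on
$\Omega_a\cup\T$, and near this set}
$$g_k(z)\equiv\frac1{2\pi i}\int_{\Omega_a\cup\T}
\frac{g_k^+(\zeta)-g_k^-(\zeta)}{\zeta-z}\,d\zeta.$$

\pf The boundary values exist by (a) and (c). Near $\Omega_a\cup\T$ we have
$|R|\asymp|\tilde R|$ and, by Lemma 1.2, $|n|\asymp|\tilde n|$. So
$|e_j|^2\asymp|e_j\tilde e_j|$ for $j=-1,0$. Since $e_k=P_ke_0+Q_ke_{-1}$,
identity (3.3) yields
\begin{equation}
|g_k|^2\le C_k|w|\,(|G_{-1}|+|G_0|)
\le C_k'\,(1+|\Cc\omega_{-1}|+|\Cc\omega_0|).\tag{3.8}
\end{equation}
As $|d\tau|=|w|\,|dz|/|z|$, the first inequality and Lemma 1.2 give
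$g_k^\pm\in L^2$.

Cover $\Omega_a$ by finitely many disjoint segments $I$ that lie where (3.8)
holds, meet $\Sigma$ only in $\Omega_a$, and have their ends outside $\Sigma$.
Let $\Gamma_h$ be the boundary of the union of the rectangles $I\times[-h,h]$
and the annulus $1-h\le|z|\le1+h$, oriented with this union on the right.
By Cauchy's formula, at points near $\Omega_a\cup\T$ outside this union,
$$g_k(z)-\frac1{2\pi i}\int_{\Gamma_h}\frac{g_k(\zeta)\,d\zeta}{\zeta-z}$$
equals the Cauchy integral over a fixed contour around $\Omega_a\cup\T$. The
latter is holomorphic across $\Omega_a\cup\T$.

The vertical sides of $\Gamma_h$ contribute $O(h)$. On the rest of $\Gamma_h$
the integrals of $|g_k|^{3/2}$ are bounded as $h\to0$, by (3.8) and (b) applied
to the parts of $\omega_j$ on $\T$ and on $\Omega_a$. So the integrands are
uniformly integrable, and Vitali's theorem lets us pass to the limit. \eop

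{\bf The jump relations.}

\medskip

{\bf Lemma 3.3.} {\it On $\T$ we have $g_k^+-g_k^-=2\hat ru_k$ and
$|\hat r|^2=(1-t)/(1+t)$. In particular,
$\operatorname{ess\,sup}|\hat r|<1$.}

\pf By conjugation it is enough to take $\xi\in\T$ with $\Im\xi>0$. Then
$w=i|w|$, $n^+=-\overline{m_+}$ and $n^-=m_-$. Consider the solutions
$x=e^+(\xi)$ and $y=e^-(\xi)$ of the difference equation, and the form
$W(x,y)=x_0y_{-1}-x_{-1}y_0$. We have $\bar x=e^+(\xi^{-1})$ and
$\bar y=e^-(\xi^{-1})$, so (3.2) gives $W(x,\bar y)=W(y,\bar x)=w$.
By Theorem 1, $|R^\pm|^2=\mu^{\mp1}|w/M|$. Hence
$$W(x,\bar x)=2i|R^+|^2\Im m_+=tw,\qquad W(y,\bar y)=2i|R^-|^2\Im m_-=tw.$$
Thus $W(x,\bar x+\bar y)=W(y,\bar x+\bar y)=(1+t)w\ne0$. The space of solutions
is two-dimensional, so $x-y=-c\,(\bar x+\bar y)$ for a scalar $c$. Applying
$W(x,\cdot)$ gives $c=W(x,y)/((1+t)w)=\hat r$. By (3.1) and (3.7), this is the
first assertion. The second follows from $|R^+R^-|=|w/M|$ and
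$$|n^+-n^-|^2=|M|^2-4\Im m_+\Im m_-=(1-t^2)|M|^2.$$
\eop

{\bf Lemma 3.4.} {\it On all of $\Sigma$,}
\begin{equation}
\beta^{2k+2}u_k(\beta)-\kappa(\beta)u_k(\beta^{-1})
+\langle g_k\rangle(\beta^{-1})=0.\tag{3.9}
\end{equation}

\pf Off $\Omega_a$ this is the definition of $u_k$. Let $\beta\in\Omega_a$ and
$\phi=s\gamma$, so that $0<|\phi|<\pi/2$. Using Theorem 1, write
\begin{align*}
R^+(\beta)&=Ae^{-i\phi},& e_k^+(\beta)&=X+iY,& \Im n^+(\beta)&=v,\\
R^+(\beta^{-1})&=\tilde Ae^{i\phi},& e_k^+(\beta^{-1})&=\tilde X+i\tilde Y,&
\Im n^+(\beta^{-1})&=\tilde v,
\end{align*}
with real $A,\tilde A,X,\tilde X,Y,\tilde Y$. Here $v,\tilde v>0$ and
$\tilde v/v=\mu^{2s}$. Let $z\to\beta+i0$, so that $z^{-1}\to\beta^{-1}-i0$.
Take imaginary parts in the first identity (3.2) multiplied by
$e^{i\phi}/(A\tilde A)$, in $n-\tilde n=w/(R\tilde R)$, and in
$\psi_k^+(\beta^{-1})=n^+(\beta^{-1})P_k+Q_k$. This gives
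$$\frac YA+\frac{\tilde Y}{\tilde A}=\frac{w\sin\phi}{A\tilde A}\,P_k,\qquad
v+\tilde v=\frac{w\sin2\phi}{A\tilde A},\qquad
\frac{\tilde Y\cos\phi-\tilde X\sin\phi}{\tilde A}=\tilde vP_k.$$
Eliminating $P_k$ and $w$, we find
$$2\tilde v\,(\tilde A/A)\,Y+(\tilde v-v)\,\tilde Y
+(v+\tilde v)\tan\phi\;\tilde X=0.$$
The middle one of the three relations shows that
$\sgn(A\tilde A)=\sgn(w\phi)=\sgn(\beta\gamma)$. Multiply by this sign and
divide by $\sqrt{v\tilde v}$. By (3.5) the result is
$$2q\,Y+m\sgn\beta\;\tilde Y+p\sgn w\;\tilde X=0.$$
Multiplied by $h_k\beta^{k+1}\sgn w/(pR(\infty))$, this is (3.9). \eop

{\bf Theorem 2.} {\it The function $u_k$ of (3.7) belongs to $L^2(\sigma)$ and
solves (0.1). The function $g_k$ of (3.1) is given by (0.2).}

\pf The function $u_k$ is bounded on $\Omega_1\cup\Omega_s$, and it is
square-integrable on $\Omega_a\cup\T$ by Lemma 3.2. On $\Omega_a\cup\T$ we have
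$$\frac{g_k^+-g_k^-}{2\pi i}\,\frac{d\zeta}\zeta=ru_k\,d\sigma.$$
On $\T$ this is Lemma 3.3, and on $\Omega_a$ it follows from (3.5) and (3.7).
So, by Lemmas 3.1 and 3.2, $g_k-\Cc[ru_k\sigma]$ is holomorphic on the whole
sphere. It equals $1$ at infinity, which proves (0.2). Substituting (0.2) into
(3.9) and using (c), we obtain (0.1). \eop

\head{4. Unique solvability}

Let $\vartheta$ be a measurable function on $\Sigma$ with $|\vartheta|=1$ on
$\T$ and $\vartheta\asymp1$ on $\Omega_0$. Put
$$(Lu)(\beta)=\vartheta(\beta)u(\beta)-\kappa(\beta)u(\beta^{-1})
+{\rm v.p.}\!\int_\Sigma\frac{r(\alpha)u(\alpha)}{1-(\alpha\beta)^{-1}}
\,d\sigma(\alpha).$$
Equation (0.1) corresponds to $\vartheta=\beta^{2k+2}$. The time-dependent
equation [1, (4.1)] corresponds to an extra factor
$e^{c(\beta-1/\beta)}$ with real $c$.

\medskip

{\bf Theorem 3.} {\it The operator $L$ is bounded in $L^2(\sigma)$ and has a
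bounded inverse.}

\pf The kernel is bounded except on $\T\times\T$ and $\Omega_a\times\Omega_a$.
There $\sigma$ is comparable to Lebesgue measure and (c) applies. So $L$ is
bounded.

Let $u^\sharp=u$ on $\Omega_0$ and $u^\sharp=\vartheta u$ on $\T$. We compute
$\Re\int_\Sigma Lu\,\overline{u^\sharp}\,d\sigma$. Below, $(\cdot,\cdot)$ and
$\|\cdot\|$ refer to $L^2(\T,d\theta/\pi)$.

The operator $S\phi(\xi)={\rm v.p.}\int_\T\phi(\zeta)(1-\xi/\zeta)^{-1}
d\sigma(\zeta)$ fixes $\xi^l$ for $l\ge0$ and changes its sign for $l<0$. So it
is self-adjoint and unitary. For $\alpha\in\Omega_0$ let
$K_\alpha(\xi)=s(\alpha)/(1-\xi/\alpha)$. This is the sum of $(\xi/\alpha)^l$
over $l\ge0$ if $|\alpha|>1$, and over $l<0$ if $|\alpha|<1$. Hence
\begin{equation}
SK_\alpha=s(\alpha)K_\alpha,\qquad
(K_\alpha,K_\beta)=\frac{s(\alpha)+s(\beta)}{1-(\alpha\beta)^{-1}},\tag{4.1}
\end{equation}
the last expression being read as $0$ when $s(\alpha)\ne s(\beta)$. Define on
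$\T$
$$f=\int_{\Omega_0}u(\alpha)K_\alpha\,d\sigma(\alpha),\qquad
x(\xi)=u^\sharp(\xi^{-1}),\qquad y=S(\hat ru).$$
Then $(Lu)(\xi^{-1})=x+f+y$, so the integral over $\T$ contributes
$\Re(x+f+y,x)$. The integral over $\Omega_0$ has four terms.

1) The term with $\vartheta$ gives $\int_{\Omega_0}\vartheta|u|^2d\sigma$.

2) The term with $\kappa$ is purely imaginary. Indeed,
$\kappa\,d\sigma=\frac{mp}{4\pi q\tilde q}\sgn\beta\,\frac{d\beta}{|\beta|}$
changes sign under $\beta\mapsto\beta^{-1}$, while
$u(\beta^{-1})\overline{u(\beta)}$ goes into its conjugate.

3) The part $\alpha\in\T$ of the integral operator gives
$(\hat ru,Sf)=(y,f)$, by (4.1).

4) For the part $\alpha\in\Omega_0$, remove the symmetric set
$|1-\alpha\beta|<h$. For fixed $\beta$ it is an interval centered at
$\beta^{-1}$, so (c) allows us to let $h\to0$ afterwards. Taking the real part
replaces the kernel by its symmetrization, which is
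$\frac12(K_\alpha,K_\beta)$ by (4.1). This term gives $\frac12\|f\|^2$.

Adding up and completing the square, we get
\begin{align*}
\Re\int_\Sigma Lu\,\overline{u^\sharp}\,d\sigma
&=\int_{\Omega_0}\vartheta|u|^2d\sigma+\tfrac12\|x+f+y\|^2
+\tfrac12\bigl(\|x\|^2-\|y\|^2\bigr)\\
&\ge\int_{\Omega_0}\vartheta|u|^2d\sigma
+\tfrac12\int_\T(1-|\hat r|^2)|u|^2d\sigma
\ \ge\ d\int_\Sigma|u|^2d\sigma,
\end{align*}
with $d>0$ by Lemma 3.3. The map $u\mapsto u^\sharp$ is unitary, so $L$ has a
bounded inverse by the Lax--Milgram theorem. \eop

{\bf Theorem 4 (the main theorem; {\rm[1, Theorem 5]}).} {\it Let the Weyl
functions of $J$ satisfy A)--E). For every $k\in{\bf Z}$, equation (0.1),
formed from the reduced spectral data of $J$, has exactly one solution in
$L^2(\sigma)$. Formulas (0.2) and (0.3), applied to these solutions, give all
$a_k$ and $b_k^2$. Hence the reduced spectral data determine $J$ up to the
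signs of the $b_k$, and determine it completely when all $b_k>0$.}

\pf By Theorem 3 the solution exists and is unique. By Theorem 2 it is the
function (3.7), and (0.2) returns the function (3.1). For that function (0.3)
holds by Lemma 1.1. Formulas (0.1)--(0.3) involve nothing but the data. \eop

\head{REFERENCES}

\begin{flushleft}
1. {\it M.~Kudryavtsev,} On an inverse problem for finite-difference operators
of second order. arXiv:math/0110276 (2001).\\
2. {\it M.~Kudryavtsev,} The Riemann problem with additional singularities.
Mat. Fiz. Anal. Geom. 7 (2000), no.~2, 196--208; arXiv:math/0110242.\\
3. {\it M.~Kudryavtsev,} Resolution of the Cauchy problem for the Toda lattice
with non-stabilized initial data. arXiv:math/0110293 (2001).\\
4. {\it A.~Boutet de Monvel and V.~Marchenko,} The Cauchy problem for nonlinear
Schr\"odinger equation with bounded initial data. Mat. Fiz. Anal. Geom. 4
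(1997), no.~1/2, 3--45.\\
5. {\it I.~Hur, M.~McBride and C.~Remling,} The Marchenko representation of
reflectionless Jacobi and Schr\"odinger operators. arXiv:1401.7704 (2014).\\
6. {\it S.~Zhang, S.~Kotani and J.~Xu,} Construction of Toda flow via
Sato--Segal--Wilson theory. arXiv:2412.14463 (2024).\\
7. {\it A.~Volberg and P.~Yuditskii,} On the inverse scattering problem for
Jacobi matrices with the spectrum on an interval, a finite system of intervals
or a Cantor set of positive length. arXiv:math/0104156 (2001).\\
8. {\it G.~Teschl,} Jacobi Operators and Completely Integrable Nonlinear
Lattices. Math. Surveys and Monographs 72, AMS, Providence (2000).\\
9. {\it J.~Garnett,} Bounded Analytic Functions. Academic Press, New York
(1981).
\end{flushleft}

\end{document}
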